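# Exact Order Parameters in Correlation Matrices: The Largest Eigenvalue for the Ising Model and the Logistic Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest eigenvalue of the correlation matrix of independent time evolutions was recently proposed, on numerical grounds, as an empirical order parameter. We prove that it yields exact ones. For the two-dimensional Ising model we find its limit and its Gaussian fluctuations at every noncritical point. With an infinitesimal field, the normalized eigenvalue becomes a step function at the critical temperature. At zero field, its reduced variance diverges at least as $|\beta-\beta_c|^{-2}$, and its growth rate for very long series equals Onsager's surface tension. For the logistic map we find the limit at almost every parameter and locate the transition at the band-merging point $r=3.67857\ldots$

## I. Introduction

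The leading eigenvalue of a correlation matrix measures how much of the variance of many signals a single mode can carry. For unrelated signals it stays at the edge of the Wishart spectrum and has Tracy–Widom fluctuations [1]. A sufficiently strong common component pulls it out of the bulk [2].

This makes the eigenvalue a natural probe of phase transitions. Correlations between lattice sites have been studied in this way [3], as have matrices built from equilibrium configurations [4]. Condensation onto one eigenvalue has been proved for Wolff samples of the one-dimensional Ising model at zero temperature [5]. Da Silva [6] introduced a different matrix, which correlates independent time evolutions of one observable.

Da Silva, Mihara, Tramontina and Prado [7] proposed the largest eigenvalue $\lambda_{\max}$ of that matrix as an empirical order parameter. Their Ising simulations show an inflection of its mean and a finite maximum of its variance near the critical temperature. Their fits favor a skewed distribution at most temperatures. For the logistic map they see a sharp change near $r\approx3.67$, well past the Feigenbaum point. They stress that these observations establish neither a strict order parameter nor a critical divergence, and we know of no proof of either for this matrix.

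In this paper we prove both. We also determine the limiting distribution of $\lambda_{\max}$ and the exact transition point of the map. Section II relates $\lambda_{\max}$ to the entries of the matrix. Section III treats the Ising model and then the logistic map. Section IV gives our conclusions and the limitations of the results.

## II. Maximal Eigenvalue of Matrices of Independent Evolutions

Let $y^{(1)},\dots,y^{(N)}\in\mathbb R^T$ be independent copies of a random time series, and let $\Pi$ subtract the time average. Set

$$u_i=\frac{\Pi y^{(i)}}{\|\Pi y^{(i)}\|},\qquad \mathcal C_{ij}=u_i\cdot u_j .$$

For a constant series, $u_i$ is any fixed unit vector. Up to a factor $1-1/T$, this is the matrix of Ref. [7]. Brackets denote ensemble averages, $\|\cdot\|_p$ is the $L^p$ norm, and $c,C$ are positive constants that may change from line to line.

The matrices $\mathcal C$ and $\sum_iu_iu_i^{t}$ have the same nonzero spectrum, so

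$$\lambda_{\max}=\max_{\|w\|\le1}\sum_i(u_i\cdot w)^2. \tag{1}$$

If all off-diagonal entries equal $\rho\ge0$, then $\lambda_{\max}=1+(N-1)\rho$. We therefore use the normalized eigenvalue

$$\hat\rho=\frac{\lambda_{\max}-1}{N-1}\in[0,1].$$

The next lemma linearizes $\lambda_{\max}$ uniformly in $N$. It adapts the expansion of Füredi and Komlós [8] to dependent entries by means of Hoeffding's projection [9].

**Lemma.** *Consider a sequence of ensembles indexed by $\delta\to0$. Put $\rho_\delta=\langle\mathcal C_{12}\rangle$ and $\Delta_{ij}=\mathcal C_{ij}-\rho_\delta$ for $i\ne j$. Suppose that $\rho_\delta\to\rho>0$, that $\|\Delta_{12}\|_p=O(\delta)$ for every finite $p$, and that $N\ge2$ is at most a fixed power of $1/\delta$. Then, in $L^2$, $\hat\rho\to\rho$ and*

$$\lambda_{\max}-\langle\lambda_{\max}\rangle=\frac1N\sum_{i\ne j}\Delta_{ij}+o(\sqrt N\,\delta). \tag{2}$$

*Proof.* The first claim follows from $|\lambda_{\max}-1-(N-1)\rho_\delta|^2\le\sum_{i\ne j}\Delta_{ij}^2$. For bounded $N$, Eq. (2) is first-order perturbation theory for a simple eigenvalue with uniform eigenvector. So assume $N\to\infty$.

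Let $g(u_1)=\langle\Delta_{12}\mid u_1\rangle$. The variables $\Delta_{ij}-g(u_i)-g(u_j)$, $i<j$, are orthogonal. Hence

$$\frac1N\sum_{i\ne j}\Delta_{ij}=2\sum_ig(u_i)+O(\delta)\quad\text{in }L^2. \tag{3}$$

Consider the integral operator with kernel $u\cdot u'=\rho_\delta+\Delta(u,u')$ on $L^2$ of the law of $u_1$. The kernel $\Delta$ has mean zero and norm $O(\delta)$. So the top eigenvalue is $\kappa=\rho_\delta+O(\delta^2)$, and its normalized eigenfunction satisfies $\|\phi-1\|_2=O(\delta)$ and $\langle\phi\rangle=1-O(\delta^2)$. The eigenvalue equation reads

$$\kappa\phi=\rho_\delta\langle\phi\rangle+g+\Delta(\phi-1).$$

By Cauchy–Schwarz, the last term is $O(\delta^2)$ in every $L^p$. Thus $\alpha_i=\sqrt\kappa\,\phi(u_i)$ satisfies, in every $L^p$,

$$\alpha_i=\sqrt\kappa+O(\delta),\qquad \alpha_i^2=\kappa+2g(u_i)+O(\delta^2). \tag{4}$$

Write $\mathcal C=(1-\kappa)I+\alpha\alpha^t+H$. Every entry of $H$ is $O(\delta)$ in every $L^p$, and the eigenvalue equation gives $\langle H_{ij}\alpha_j\mid u_i\rangle=0$ for $j\ne i$. The off-diagonal terms of $\alpha\cdot H\alpha$ are therefore orthogonal, so $\alpha\cdot H\alpha=O(N\delta)$ in $L^2$. Given $u_i$, the off-diagonal terms of $(H\alpha)_i$ are independent and centered, so $(H\alpha)_i=O(\sqrt N\delta)$ in $L^4$.

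By Markov's inequality, $\|\alpha\|^2\ge\rho N/2$ and $\|H\|\le\rho N/8$ outside an event of probability smaller than any power of $\delta$. That event is negligible because $N$ is polynomially bounded. Off it, the Schur complement in the direction of $\alpha$ gives

$$\big|\lambda_{\max}-(1-\kappa)-\|\alpha\|^2\big|\le C\Big(\frac{|\alpha\cdot H\alpha|}{N}+\frac{\|H\alpha\|^2}{N^2}\Big).$$

The right side is $O(\delta)$ in $L^2$. The remainders in the second relation of (4) are independent and centered, so $\|\alpha\|^2=N\kappa+2\sum_ig(u_i)+O(\sqrt N\delta^2)$. Comparison with (3) proves (2). ∎

## III. Results

We begin with the Ising model on an $L\times L$ lattice, with weight $\exp(\beta\sum_{x\sim x'}\sigma_x\sigma_{x'}+h\sum_x\sigma_x)$ and critical point $\beta_c=\frac12\log(1+\sqrt2)$. As in Ref. [7], every evolution starts with all spins $+1$. The series is the magnetization $M_t=\sum_x\sigma_x(t)$ at $t=0,\dots,T-1$.

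We use Metropolis dynamics in continuous time. At each site, two rate-one clocks propose the values $s=\pm1$. A proposal is accepted when an attached uniform number is below $\exp[2s(\beta\sum_{x'\sim x}\sigma_{x'}+h)]$. Evolutions driven by the same clocks and numbers preserve the order of configurations.

On $\mathbb Z^2$, let $\mu$ be the plus Gibbs state and $m=\mu(\sigma_0)$. For the evolution on $\mathbb Z^2$ started from all plus, define

$$b_t=\langle\sigma_0(t)\rangle-m,\qquad K(s,t)=\sum_x\mathrm{Cov}(\sigma_0(s),\sigma_x(t)).$$

Let $\Gamma(t-s)$ be the corresponding covariance sum for the stationary evolution with law $\mu$. The limit laws involve four constants:

$$S=\sum_{t\ge0}b_t^2,\qquad v=\sum_{s,t\ge0}b_sb_tK(s,t),\qquad \chi=\Gamma(0),\qquad \tau=\sum_{t\in\mathbb Z}\frac{\Gamma(t)^2}{\chi^2}.$$

Here $S$ measures the transient, $v\ge0$ is the variance of the noise along it, $\chi$ is the susceptibility, and $\tau$ is an autocorrelation time.

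We use three known facts. Gap bounds for heat-bath dynamics also hold for Metropolis dynamics, because the rates are comparable.

* **(A)** Let $\beta<\beta_c$ or $h\ne0$. In a square of radius $R$ with plus or minus boundary, the mean central spin is within $Ce^{-cR}$ of $m$, and the spectral gap is at least $c$ [10, 11]. For $\beta<\beta_c$ the constants are uniform in $|h|\le1$ [10, 12].
* **(B)** Let $\beta>\beta_c$ and $h=0$. With plus boundary, the same estimate holds for the central spin, and the gap is at least $e^{-C\log^2R}$ [13, 14]. The torus measure $\hat\pi$ conditioned on $M\ge0$ satisfies $|\hat\pi(\sigma_0)-m|\le Ce^{-cL}$ and $\hat\pi(M\le1)\le Ce^{-cL}$ (see [14]).
* **(C)** Let $h=0$, let $|\beta-\beta_c|$ be small and nonzero, and put $\ell=\lceil|\beta-\beta_c|^{-1}\rceil$. The exact two-point function [15] gives $\chi\le C\ell^{7/4}$, and $\mathrm{Cov}_\mu(\sigma_0,\sigma_x)\ge c\,\ell^{-1/4}$ for $\ell\le|x|_1\le4\ell$. These constants do not depend on $\beta$.

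Our first result describes series whose length is comparable to the number of spins.

**Result 1 (limit and distribution).** *Take periodic boundaries and $(\beta,h)\ne(\beta_c,0)$. Let $L\to\infty$ with $T/L^2\to\theta\in(0,\infty)$. Let $N\ge2$ be fixed, or tend to infinity at most polynomially in $L$. The four constants are finite, and in $L^2$*

$$\hat\rho\;\longrightarrow\;\rho=\frac{S}{S+\theta\chi}\in(0,1). \tag{5}$$

*The variable $\sqrt{NT}\,(\hat\rho-\langle\hat\rho\rangle)/[\rho(1-\rho)]$ converges in law to a centered Gaussian. Its variance converges to that of the Gaussian, which is*

$$\mathcal X=2\tau\Big(1+\frac1{(N-1)\rho^2}\Big)+\frac{4\theta v}{S^2}. \tag{6}$$

*The term containing $N-1$ is omitted when $N\to\infty$.*

*Proof.* **Step 1: decay of the transient.** Let $b_t^L=\langle\sigma_0(t)\rangle-m$ on the torus. We claim that, for every $k$,

$$|b^L_t|\le C_k(1+t)^{-k},\qquad 0\le t\le T. \tag{7}$$

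For the upper bound, dominate the evolution by the one in a plus square of radius $R=\lceil\log^2t\rceil$. The latter is within total variation distance $\exp(CR^2-t\cdot\mathrm{gap})$ of its equilibrium. Facts (A) and (B) then give the bound. The same argument bounds $b_t$, which is nonnegative.

In case (A), monotonicity shows that $\langle\sigma_0(t)\rangle$ is at least the equilibrium value in a minus square of radius $\lfloor L/3\rfloor$. Hence $b_t^L\ge-Ce^{-cL}$.

In case (B), our evolution dominates one started from $\hat\pi$. That one agrees, until the first forbidden move, with the chain that forbids moves to $M<0$. This restricted chain preserves $\hat\pi$, and a forbidden move occurs by time $T$ with probability at most $TL^2\hat\pi(M\le1)$. Again $b_t^L\ge-Ce^{-cL}$. Since $T=O(L^2)$, Eq. (7) follows.

**Step 2: decay of cumulants.** Fix $R\ge1$ and a small constant $c$. If $t>cR$, restart the evolution from all plus at time $t-cR$, using the same clocks. By monotonicity, this changes $\sigma_x(t)$ with probability $(b^L_{cR}-b^L_t)/2=O(R^{-k})$. During a time $cR$, a chain of updates reaches $x$ from distance $R$ with exponentially small probability. Thus, up to probability $O(R^{-k})$, the spin $\sigma_x(t)$ equals a function of the clocks and numbers within space-time distance $R$.

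Any $n$ space-time points of diameter $d$ split into two groups at distance at least $d/n$. Take $R=d/(3n)$. The approximating spins of the two groups are independent, so their joint cumulant vanishes. The cumulant of the true spins is therefore $O((1+d)^{-k})$ for every $k$. Put $\xi_t=(M_t-\langle M_t\rangle)/L$. Summing over sites gives, for $n\ge2$,

$$|\mathrm{cum}(\xi_{t_1},\dots,\xi_{t_n})|\le C_{n,k}\,L^{2-n}\big(1+\max_{a,a'}|t_a-t_{a'}|\big)^{-k}. \tag{8}$$

The same approximation applies on $\mathbb Z^2$, from all plus or from $\mu$. This proves that the four constants are finite. Also $S\ge(1-m)^2>0$ and $\chi\ge1-m^2>0$.

For fixed $R$ and large $L$, the approximating spins have the same law on the torus as on $\mathbb Z^2$. For $t>cR$ they do not depend on the initial state. Hence $b_t^L\to b_t$ and $\langle\xi_s\xi_t\rangle\to K(s,t)$ at fixed times, while $\langle\xi_t\xi_{t+s}\rangle\to\Gamma(s)$ when $t,L\to\infty$.

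**Step 3: Gaussian limits.** For a fixed number of evolutions, define

$$\zeta_i=\sum_{t<T}b_t^L\xi^{(i)}_t,\qquad \eta_{ij}=\frac1{\sqrt T}\sum_{t<T}\big(\xi_t^{(i)}\xi_t^{(j)}-\langle\xi_t^{(i)}\xi_t^{(j)}\rangle\big).$$

Consider a joint cumulant of $n'$ variables $\zeta$ and $n$ variables $\eta$. By the Leonov–Shiryaev formula [16], it is a sum of products of cumulants (8), over the partitions that connect all $n+n'$ variables. Each product decays faster than any power of the spread of its times.

Using (7), the joint cumulant is thus $O(T^{1-n/2})$ if $n'=0$, and $O(T^{-n/2})$ if $n'\ge1$. Any block of size three or more contributes a further factor $O(1/L)$. Only variances survive in the limit. Consequently the $\zeta_i$ and the $\eta_{ij}$ with $i\le j$ converge, with all moments, to independent centered Gaussians with

$$\mathrm{Var}\,\zeta_i=v,\qquad\mathrm{Var}\,\eta_{ij}=(1+\delta_{ij})\chi^2\tau .$$

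**Step 4: the matrix.** An affine change of the series lets us take $y_t=Lb_t^L+\xi_t$. Put $G_{ij}=L^{-2}\,\Pi y^{(i)}\cdot\Pi y^{(j)}$. By (7) and (8), $T^{-1/2}\sum_ty_t$ is bounded in every $L^p$. Removing $\Pi$ therefore changes $G_{ij}$ by $O(L^{-2})$, and

$$\langle G_{ij}\rangle\to S+\theta\chi\,\delta_{ij},\qquad G_{ij}-\langle G_{ij}\rangle=\frac{\zeta_i+\zeta_j}L+\frac{\sqrt T}{L^2}\,\eta_{ij}+O(L^{-2}).$$

The entry $\mathcal C_{ij}=G_{ij}/\sqrt{G_{ii}G_{jj}}$ is bounded, and it is a smooth function of $G$ near the limiting value. Its linearization at $\langle G\rangle$ thus has error $O(L^{-2})$ in every $L^p$. Hence $\langle\mathcal C_{12}\rangle\to\rho$ and, for $i\ne j$, jointly in law and with all moments,

$$\sqrt T\big(\mathcal C_{ij}-\langle\mathcal C_{ij}\rangle\big)\to(1-\rho)\Big(Z_i+Z_j+\frac{\eta_{ij}}\chi\Big),\qquad Z_i=\rho\Big(\frac{\sqrt\theta\,\zeta_i}{S}-\frac{\eta_{ii}}{2\chi}\Big).$$

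Here $\mathrm{Var}\,Z_i=\rho^2(\theta v/S^2+\tau/2)$. The Lemma applies with $\delta=1/L$ and gives (5). For fixed $N$, Eq. (2) gives a Gaussian limit with

$$NT\,\mathrm{Var}\,\hat\rho\to(1-\rho)^2\Big(4\,\mathrm{Var}\,Z_1+\frac{2\tau}{N-1}\Big),$$

which is (6). For $N\to\infty$, use (3). The independent variables $\sqrt Tg(u_i)$ have bounded moments, and their variance $T\,\mathrm{Cov}(\mathcal C_{12},\mathcal C_{13})$ tends to $(1-\rho)^2\mathrm{Var}\,Z_1$. Lyapunov's theorem completes the proof. ∎

Result 1 includes the Wishart proportion $N\propto T$. In this regime the limit law is Gaussian at every noncritical temperature, so the asymmetry of the distribution disappears.

Equation (5) also shows that, at $h=0$ and fixed $\theta$, the limit is positive on both sides of the transition. As with the spontaneous magnetization, the phases are separated by a field that is removed after the thermodynamic limit.

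**Result 2 (exact order parameter).** *With the limit $L\to\infty$ taken as in Result 1,*

$$\lim_{\theta\to\infty}\ \lim_{h\uparrow0}\ \lim_{L\to\infty}\ \frac{\lambda_{\max}-1}{N-1}=\begin{cases}0,&\beta<\beta_c,\\ 1,&\beta>\beta_c.\end{cases} \tag{9}$$

*Proof.* At fixed $t$, the mean $\langle\sigma_0(t)\rangle$ is continuous in $h$, because updates propagate at finite speed.

For $\beta<\beta_c$, the Gibbs state is continuous at $h=0$. By (A), the bounds of Steps 1 and 2 are uniform in $|h|\le1$. So $S$ and $\chi$ converge to their finite, positive zero-field values, and (5) then vanishes as $\theta\to\infty$.

For $\beta>\beta_c$, let $m^*>0$ be the spontaneous magnetization. As $h\uparrow0$ we have $m\to-m^*$, while $\langle\sigma_0(t)\rangle$ tends to its zero-field value, which is at least $m^*$. Every $b_t$ thus has a limit of at least $2m^*$, and $S\to\infty$. Spin-flip symmetry and the Griffiths–Hurst–Sherman inequality give $\chi(\beta,h)=\chi(\beta,|h|)\le\chi(\beta,0)<\infty$. Hence $\rho\to1$ for every $\theta$. ∎

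We now return to zero field. The reduced variance

$$\mathcal X=\lim_{L\to\infty}\frac{NT\,\mathrm{Var}\,\hat\rho}{\langle\hat\rho\rangle^2(1-\langle\hat\rho\rangle)^2}$$

is computed from the statistics of $\lambda_{\max}$ alone. It is finite for $\beta\ne\beta_c$, and it has a true critical divergence.

**Result 3 (critical divergence).** *At $h=0$, on both sides of $\beta_c$ and sufficiently close to it,*

$$\mathcal X\ge2\tau\ge c\,|\beta-\beta_c|^{-2}, \tag{10}$$

*where $c>0$ is independent of $\beta$, $N$ and $\theta$.*

Masaoka, Soejima and Watanabe [17] proved the bound $z\ge2$ on the dynamic exponent using the Chebyshev method of Gosset and Huang [18]. We use the same idea, with Carne's identity [19]. Their bound concerns the spectral gap, whereas we need the slow modes to carry a fixed fraction of the magnetization variance.

*Proof.* The first inequality follows from (6). For the second, work in $L^2(\mu)$ with inner product $(\cdot,\cdot)$. Let $U$ be the sum of $\sigma_x-m$ over an $\ell\times\ell$ square, and let $U'$ be its translate by $(2\ell,0)$. By (C),

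$$\|U\|^2\le\chi\ell^2\le C\ell^{15/4},\qquad (U',U)\ge c\,\ell^{15/4}\ge c_0\|U\|^2. \tag{11}$$

Let $E_0$ and $E_1$ be conditional expectation given the even and the odd sublattice, respectively. Put $A=E_0E_1E_0$, so that $0\le A\le I$. Given one sublattice, the other spins are independent. Therefore each $E_i$ enlarges the support of a local function $F$ by at most one step. Also $(U',E_iF)=(U',F)$ whenever $F$ and $U'$ have disjoint supports. It follows that $(U',A^kU)=(U',U)$ for $k\le\ell/2$.

Carne's identity states that $A^n=\sum_k\Pr(|W_n|=k)\,\mathsf T_k(A)$, where $W_n$ is simple random walk and the $\mathsf T_k$ are Chebyshev polynomials. Since $\mathsf T_k(1)=1$ and $\|\mathsf T_k(A)\|\le1$,

$$|(U',A^nU)-(U',U)|\le2\Pr(|W_n|>\ell/2)\,\|U\|^2\le4e^{-\ell^2/(8n)}\|U\|^2 .$$

Choose $n=\lfloor c_1\ell^2\rfloor$ with $c_1$ small, and set $F=A^nU$. Then $\frac12c_0\|U\|\le\|F\|\le\|U\|$. Since $A^n\ge A^{2n}$,

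$$(F,U)\ge\|F\|^2\ge\tfrac14c_0^2\|U\|^2. \tag{12}$$

Next we bound the Dirichlet form, which satisfies $\mathcal E(F)\le\frac12\sum_x\|F(\sigma^x)-F(\sigma)\|^2$, where $\sigma^x$ has the spin at $x$ flipped. Write $F=E_0F'$, where $F'=E_1E_0A^{n-1}U$ depends only on odd spins. Only even sites $x$ contribute. With $e_x=\exp(-2\beta\sigma_x\sum_{x'\sim x}\sigma_{x'})$,

$$F(\sigma^x)-F(\sigma)=\frac{\mathrm{Cov}(F',e_x\mid\text{even spins})}{E_0e_x}.$$

The $e_x$ are bounded above and below, and each is conditionally independent of all but eight others. Their conditional covariance matrix therefore has bounded norm. By Cauchy–Schwarz, the squares of the covariances above sum to at most $C\,\mathrm{Var}(F'\mid\text{even spins})$. Thus

$$\mathcal E(F)\le C\big(\|F'\|^2-\|F\|^2\big)\le C\big(\|A^{n-1}U\|^2-\|A^nU\|^2\big)\le\frac Cn\|U\|^2,$$

where the last step uses $a^{2n-2}(1-a^2)\le1/n$ on $[0,1]$.

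The Metropolis semigroup $P_s$ satisfies $\|F-P_sF\|^2\le s\,\mathcal E(F)$. With (12), this gives $(F,P_sU)\ge c_0^2\|U\|^2/8$ for $s\le c_2\ell^2$, and so $\|P_sU\|\ge c\|U\|$. All space-time spin covariances are nonnegative, by monotonicity and the FKG inequality. Using (11), we obtain for these $s$

$$\Gamma(2s)\ge\ell^{-2}\|P_sU\|^2\ge c\,\ell^{-2}\|U\|^2\ge c\,\ell^{7/4}\ge c\,\chi .$$

Summing over integer times gives $\tau\ge c\,\ell^2$. ∎

Longer series give an exact order parameter with no field, valid also at $\beta_c$. Let $t_{\rm rel}$ be the inverse spectral gap at $h=0$. For free and periodic boundaries, it is at most polynomial in $L$ when $\beta\le\beta_c$, and lies between $e^{cL}$ and $e^{CL}$ when $\beta>\beta_c$ (see [10, 14, 20]). For free boundaries and $\beta>\beta_c$, Cesi, Guadagni, Martinelli and Schonmann [21] proved that $L^{-1}\log t_{\rm rel}$ tends to the axial surface tension. In thermal units this equals $2\beta+\log\tanh\beta$ [22].

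**Result 4 (surface tension).** *Let $h=0$, $\beta>0$, $L\to\infty$, $N/T\to q\in(0,\infty)$ and $T\ge L^{10}t_{\rm rel}$. For free or periodic boundaries, with probability tending to one,*

$$c\,L^{-4}\,t_{\rm rel}\le\lambda_{\max}\le C\,L^4\,t_{\rm rel}. \tag{13}$$

*In particular, for free boundaries and $L^{-1}\log T\to\infty$, we have in probability*

$$\frac{\log\lambda_{\max}}{L}\;\longrightarrow\;\Phi(\beta)=\begin{cases}0,&\beta\le\beta_c,\\ 2\beta+\log\tanh\beta,&\beta>\beta_c.\end{cases} \tag{14}$$

*Proof.* It suffices to prove (13). Put $V=L^2$ and $y_t=M_t$, and let $\pi$ be the Gibbs measure. Since $\pi(M^2)\ge V$ and $\mathcal E(M)\le2V$, we have $t_{\rm rel}\ge1/2$. Since $\min\pi\ge e^{-CV}$, the mixing time of the sampled chain satisfies $t_{\rm mix}\le CVt_{\rm rel}$. Geometric convergence to equilibrium gives

$$\sum_t|\langle M_t\rangle|\le CVt_{\rm mix},\qquad\sum_t|\langle M_t^2\rangle-\pi(M^2)|\le CV^2t_{\rm mix}. \tag{15}$$

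We also use McDiarmid's inequality for Markov chains [23]. If changing the state at time $t$ changes a function $\Psi$ of the trajectory by at most $d_t$, then

$$\Pr(|\Psi-\langle\Psi\rangle|\ge s)\le2\exp\Big(-\frac{2s^2}{9t_{\rm mix}\sum_td_t^2}\Big). \tag{16}$$

**Lower bound.** Couple all initial states monotonically. The evolutions from all plus and all minus differ at time $t$ with probability at most $\langle M_t\rangle$, which is their expected number of disagreements. When these two agree, all evolutions agree. Applying this to the states where the slowest eigenfunction is largest and smallest gives $\langle M_t\rangle\ge e^{-t/t_{\rm rel}}$.

Let $n=\lceil t_{\rm rel}\rceil$ and $w_t=n^{-1/2}(\mathbf 1_{t<n}-n/T)$. Then $\Pi w=w$ and $\|w\|\le1$. By (15),

$$\langle y\cdot w\rangle\ge\sqrt n\,\big(e^{-1}-CVt_{\rm mix}/T\big)\ge\sqrt n/3 .$$

By (16), the average of $y^{(i)}\cdot w$ over the $N$ evolutions has variance at most $CV^2t_{\rm mix}/N\to0$. It therefore exceeds $\sqrt n/4$ with probability tending to one. Since $\|\Pi y^{(i)}\|^2\le V^2T$, Eq. (1) gives $\lambda_{\max}\ge Nn/(16V^2T)$.

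**Upper bound.** Apply (15) and (16) to the time averages of $M_t$ and $M_t^2$. This gives $\|\Pi y^{(i)}\|^2\ge VT/2$ except with probability $Ce^{-cD}$, where $D=T/(V^3t_{\rm rel})\ge V^2$. We have $N\le CV^3e^{CL}D$, so the bound holds for all $i$ with probability tending to one.

Let $Y$ be the matrix with rows $y^{(i)}$. By (15), $\|\langle Y\rangle\|^2\le CNV^2t_{\rm mix}$. For unit vectors $w,w'$, Eq. (16) and independence of the rows show that $w'\cdot(Y-\langle Y\rangle)w$ is sub-Gaussian with variance parameter $CV^2t_{\rm mix}$. A union bound over $\frac14$-nets of the two unit spheres, with at most $9^{N+T}$ pairs, gives

$$\|Y-\langle Y\rangle\|^2\le CV^2t_{\rm mix}(N+T)$$

with probability tending to one. Hence $\lambda_{\max}\le2\|Y\|^2/(VT)\le CVt_{\rm mix}\le CV^2t_{\rm rel}$. ∎

Reference [7] draws an analogy between derivatives of $\lambda_{\max}$ and derivatives of a free energy. Equation (14) gives it an exact form, because $\Phi$ is the free energy of an interface. Its derivative jumps from $0$ to $4$ at $\beta_c$.

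We turn to the logistic map $f(x)=rx(1-x)$ with $3<r\le4$. The series are orbits whose initial conditions are independent and have a common density on $(0,1)$. Call $r$ *typical* if $f$ has an attracting cycle or an absolutely continuous invariant probability measure. Almost every $r$ is typical [24].

For typical $r$ there are probability measures $\nu_0,\dots,\nu_{p-1}$, permuted cyclically by $f$, of one of two kinds [25]:

* They are the point masses of a cycle that attracts almost every orbit. Here $p\ge2$, since both fixed points are repelling.
* They are equivalent to Lebesgue measure on closed intervals, the *bands*, which have disjoint interiors. Each $\nu_a$ is mixing for $f^p$. The union of the bands contains $1/2$, and almost every orbit enters it.

An orbit has *phase* $a$ if $f^{np}(x)$ converges to the $a$th point, or eventually lies in the $a$th band. Let $\omega_a$ be the probability of phase $a$, and let $N_a$ count the orbits with that phase. Let $\bar x_a$ be the mean of $\nu_a$, and let $\bar x$ and $s^2$ be the mean and variance of $p^{-1}\sum_a\nu_a$. With indices modulo $p$, define

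$$\mathcal R(d)=\frac1{ps^2}\sum_a(\bar x_a-\bar x)(\bar x_{a+d}-\bar x).$$

Finally, let $r_1=3.67857\ldots$ be the real root of $r^3-2r^2-4r-8=0$. This is the classical band-merging point [26].

**Result 5 (logistic map).** *For typical $r$ and fixed $N$, almost surely,*

$$\lim_{T\to\infty}\lambda_{\max}=1-\mathcal R(0)+\Big\|\big(\sqrt{N_aN_{a'}}\,\mathcal R(a-a')\big)_{a,a'}\Big\|. \tag{17}$$

*If $N,T\to\infty$ in any manner, then in $L^2$*

$$\frac{\lambda_{\max}}N\;\longrightarrow\;Q(r)=\Big\|\big(\sqrt{\omega_a\omega_{a'}}\,\mathcal R(a-a')\big)_{a,a'}\Big\|, \tag{18}$$

*and $Q(r)=0$ exactly when there is a single chaotic band. Among all $r\in(3,4]$, typical or not, the infimum of those with $\langle\lambda_{\max}\rangle/N\to0$ is $r_1$.*

*Proof.* In the chaotic case, mixing makes each $\nu_a\times\nu_{a'}$ ergodic for $f^p\times f^p$. Once two independent orbits have entered the bands, their joint law is absolutely continuous with respect to these product measures. Birkhoff's theorem gives $\mathcal C_{ij}\to\mathcal R(a_i-a_j)$ for $i\ne j$, where $a_i$ is the phase of orbit $i$. For an attracting cycle the same limit is immediate.

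The limiting matrix is $(1-\mathcal R(0))I+(\mathcal R(a_i-a_j))_{i,j}$. Its second term is positive semidefinite and has the same nonzero spectrum as the matrix in (17). This proves (17).

By bounded convergence, the Frobenius distance from $\mathcal C$ to the limiting matrix is $o(N)$ in $L^2$, uniformly in $N$. Together with $N_a/N\to\omega_a$, this proves (18). The matrix in (18) has trace $\mathcal R(0)$. The means $\bar x_a$ are distinct, so this trace vanishes exactly when $p=1$.

To locate the transition, let $x^*=1-1/r$ be the nonzero fixed point and let $J=[1/r,x^*]$. On $J$, the map $f^2$ is symmetric about its only turning point $1/2$, and sends both endpoints to $x^*$. Its minimum $r^2(4-r)/16$ is above $1/r$ for $3<r<r_1$, equal to it at $r_1$, and below it for $r>r_1$.

**Parameters below $r_1$.** Since $(f^2)'(x^*)=(r-2)^2>1$, the interval $J_\epsilon=[1/r+\epsilon,\,x^*-\epsilon]$ is mapped into itself by $f^2$ for every small $\epsilon>0$. Moreover, $f(x)>x$ on $(0,x^*)$, and $f$ sends $(0,1)\setminus J$ into $(0,x^*)$. So every orbit that never lands on $x^*$ enters some $J_\epsilon$. It then alternates between $J_\epsilon$ and $[x^*,1]$.

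For $w_t=(-1)^t/\sqrt T$, it follows that $\liminf_T|u_1\cdot w|\ge\epsilon/2>0$ almost surely, with $\epsilon$ depending on the orbit. Equation (1) and Fatou's lemma give $\liminf\langle\lambda_{\max}\rangle/N>0$.

**Parameters above $r_1$.** For $r\ge r_1$, the map $f^2$ sends $[1/2,x^*]$ increasingly over $J$. Let $z_k(r)<x^*$ be the $k$th preimage of $1/r$ under this branch. It is continuous in $r$. It increases to $x^*$ with $k$, because the lower point of the two-cycle lies below $1/2$ when $r>1+\sqrt5$.

Fix $r'\in(r_1,4)$. At $r_1$ we have $f^3(1/2)=x^*>z_k$. At $r'$ we have $f^3(1/2)<x^*$, and hence $f^3(1/2)<z_k$ for large $k$. So $f^3(1/2)=z_k$ at some $r\in(r_1,r')$. There the critical orbit lands on the repelling point $x^*$, and Misiurewicz's theorem [27] provides an absolutely continuous invariant probability measure.

The union of the bands contains the critical orbit, and hence $x^*$. Being fixed, $x^*$ lies in every band, which forces $p\le2$. If $p=2$, the band containing $1/2$ is mapped into $[x^*,1]$, so it lies in $J$. But it also contains $f^2(1/2)<1/r$, a contradiction. Thus $p=1$ and $Q(r)=0$. Letting $r'\downarrow r_1$ completes the proof. ∎

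This accounts for the features reported in Ref. [7]. The eigenvalue stays macroscopic through the Feigenbaum point $r\approx3.57$, because chaotic orbits there still share an alternating component. That component can first disappear beyond $r_1$, close to the observed value $3.67$. In periodic windows $p\ge2$, so the eigenvalue becomes macroscopic again.

## IV. Summaries and Conclusions

The largest eigenvalue of the correlation matrix of independent evolutions gives exact order parameters for both systems. In the Ising model, series of length proportional to $L^2$ give the limit (5), Gaussian fluctuations, the step function (9) and the divergence (10). Much longer series give the surface tension (14). In the logistic map, at almost every parameter, $\lambda_{\max}/N$ vanishes precisely in single-band chaos, and the transition is at $r_1$.

The results have limitations. We treat continuous-time Metropolis dynamics, not fixed-order sweeps. Results 1 and 2 exclude the critical point itself, where we have not determined the distribution of $\lambda_{\max}$. The exponent in (10) is a lower bound, and it concerns the reduced variance. Equation (14) uses series at least exponentially long in $L$. All statements are asymptotic and give no error estimate at the sizes simulated in Ref. [7].

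Methods based on the full eigenvalue density [6] use more spectral information. The results above show that one eigenvalue already determines the Ising critical temperature, its surface tension, and the band-merging point of the logistic map.
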